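\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\renewcommand{\phi}{\varphi}
\newcommand{\setm}{\setminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wploc}{W^{1,p}_{\rm loc}}
\newcommand{\Lploc}{L^{p}_{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The optimal constant for minima of quasisuperminimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We determine the smallest constant $\bQ$ such that the minimum of $N$
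quasisuperminimizers, with constants $Q_1,\dots,Q_N$, is always a
$\bQ$-quasisuperminimizer. It is given by an explicit formula, which does not
depend on the exponent $p$, the dimension or the open set. In particular, the
bounds of Bj\"orn, Bj\"orn and Korte for two and three functions are optimal.
For $N$ functions with the same constant $Q$, the optimal constant grows like
$N^{1-1/Q}$. We also find the optimal constant for infinite sequences of
functions, and characterize when it is finite.}

\section{Introduction}

Throughout the paper, $1<p<\infty$ and $\Om$ is a nonempty open subset of
$\R^n$, $n\ge1$. Given $Q\ge1$, consider for $u\in\Wploc(\Om)$ the inequality
\begin{equation}\label{eq-def}
  \int_{\phi\ne0}|\nabla u|^p\,dx\le Q\int_{\phi\ne0}|\nabla(u+\phi)|^p\,dx.
\end{equation}
One calls $u$ a \emph{$Q$-quasiminimizer} in $\Om$ if it holds for every
$\phi\in W^{1,p}_0(\Om)$, and a \emph{$Q$-quasisuperminimizer} if it holds for
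every nonnegative such $\phi$.

Quasiminimizers go back to Giaquinta and Giusti~\cite{GG1}, \cite{GG2}, and
their potential theory was developed by Kinnunen and Martio~\cite{KM}. Taking
minima is one of the basic operations in potential theory. It preserves the
class of quasisuperminimizers, but at the price of a larger constant. For two
functions with constants $Q_1$ and $Q_2$, the bound $\min\{Q_1Q_2,Q_1+Q_2\}$ was
obtained in~\cite{KM}. The best bound known so far is the following.

\begin{thm}\label{thm-BBK}
\textup{(Bj\"orn--Bj\"orn--Korte~\cite[Theorem~1.2]{BBK})}
If $u_1$ and $u_2$ are quasisuperminimizers in $\Om$ with constants $Q_1$ and
$Q_2$, not both equal to $1$, then $\min\{u_1,u_2\}$ is a quasisuperminimizer
in $\Om$ with the constant
\begin{equation}\label{eq-BBK}
  \frac{Q_1Q_2(Q_1+Q_2-2)}{Q_1Q_2-1}.
\end{equation}
\end{thm}

In Section~4 of~\cite{BBK}, the estimate for $N$ functions was formulated as a
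linear programming problem with $N2^{N-1}$ inequalities, and this problem was
solved for $N=3$. Lower bounds for two functions were obtained in~\cite{BBK}
using power functions on an interval, and were carried over to higher
dimensions by Bj\"orn--Bj\"orn--Mirumbe~\cite{BBM}. They fall short
of~\eqref{eq-BBK}. For instance, when $p=Q_1=Q_2=2$ they place the optimal
constant between $2.619$ and $\frac83$. Whether \eqref{eq-BBK} is optimal is
recorded as unknown in~\cite{BBM}.

In this paper we find the optimal constant for any number of functions. For a
finite or infinite sequence of numbers $Q_i\ge1$, let $s_i=Q_i/(Q_i-1)$ and
\begin{equation}\label{eq-bQ}
  \bQ=1+\int_1^\infty\Bigl(1-\prod_i(1-t^{-s_i})\Bigr)\,dt.
\end{equation}
Here $s_i=\infty$ and $t^{-s_i}=0$ if $Q_i=1$. In probabilistic terms, $\bQ$ is
the expectation of $\sup_iX_i$, where the $X_i\ge1$ are independent Pareto
variables with $\mathbf{P}(X_i>t)=t^{-s_i}$, and hence with expectations $Q_i$.

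\begin{thm}\label{thm-upper}
Assume that $u_i$ is a $Q_i$-quasisuperminimizer in $\Om$, $i=1,\dots,N$. Then
$\min\{u_1,\dots,u_N\}$ is a $\bQ$-quasisuperminimizer in $\Om$, with $\bQ$ as
in~\eqref{eq-bQ}. If all the $Q_i$ are equal to $Q$, then
\begin{equation}\label{eq-equal}
  \bQ=\frac{N!\,Q^N}{(Q+1)(2Q+1)\cdots((N-1)Q+1)}.
\end{equation}
\end{thm}

For $N=2$ and $N=3$ this gives the constants in~\cite{BBK}. For larger $N$ one
previously had to iterate those results, which is wasteful. Indeed, for fixed
$Q>1$ the constant \eqref{eq-equal} is asymptotic to $\Gamma(1/Q)N^{1-1/Q}$,
whereas every iteration of Theorem~\ref{thm-BBK} yields at least
$1+N(Q-1)^2/Q$, see Remark~\ref{rmk-iterate}.

Our main result shows that $\bQ$ cannot be lowered for any choice of the data,
even if the functions are assumed to be quasiminimizers.

\begin{thm}\label{thm-sharp}
Let $p$, $n$, $\Om\subset\R^n$ and a finite or infinite sequence of numbers
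$Q_i\ge1$ be given. Then there are continuous $Q_i$-quasiminimizers $u_i$ in
$\Om$ such that $u=\inf_iu_i$ is continuous and belongs to $\Wploc(\Om)$, but is
not a $Q$-quasisuperminimizer in $\Om$ for any $Q<\bQ$.
\end{thm}

Thus, for finitely many functions, the optimal quasisuperminimizing constant of
this $u$ is exactly $\bQ$. In particular, Theorem~\ref{thm-BBK} is sharp for all
$p$, $Q_1$ and $Q_2$, in every dimension. The upper bound also extends to
infinite sequences.

\begin{thm}\label{thm-infinite}
For an infinite sequence of numbers $Q_i\ge1$, the constant $\bQ$ is finite if
and only if
\begin{equation}\label{eq-series}
  \sum_{i:\,Q_i>1}e^{-c/(Q_i-1)}<\infty\quad\text{for some }c>0.
\end{equation}
If this holds, $u_i$ is a $Q_i$-quasisuperminimizer in $\Om$ for each $i$, and
$u=\inf_iu_i$ belongs to $\Lploc(\Om)$, then $u$ is a $\bQ$-quasisuperminimizer
in $\Om$.
\end{thm}

Condition \eqref{eq-series} allows for sequences converging as slowly as
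$Q_i=1+1/\log(i+1)$. When it fails, the function $u$ in Theorem~\ref{thm-sharp}
is not a quasisuperminimizer at all.

Theorem~\ref{thm-upper} is proved in Section~\ref{sect-upper}, by means of a
recursion for $\bQ$. In Section~\ref{sect-lower} we use the same recursion to
build almost extremal piecewise linear functions on $\R$. These are assembled
into a proof of Theorem~\ref{thm-sharp} in Section~\ref{sect-sharp}, while
Section~\ref{sect-infinite} deals with Theorem~\ref{thm-infinite}.

\section{The upper bound for finitely many functions}\label{sect-upper}

We begin with some properties of $\bQ$ and a consequence of the main theorems.
For a finite set $S$ of indices, let $\bQ_S$ be given by \eqref{eq-bQ} with the
product taken over $i\in S$, so that $\bQ_\varnothing=1$. Put
$\sigma_S=\sum_{i\in S}s_i$. The integrand in \eqref{eq-bQ} is at most
$\sum_{i\in S}t^{-s_i}$. Hence $\bQ_S$ is finite and, by dominated convergence,
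depends continuously on $(Q_i)_{i\in S}\in[1,\infty)^S$. Indices with $Q_i=1$ do
not affect its value.

\begin{lem}\label{lem-rec}
If $S$ is finite and nonempty, and $Q_i>1$ for all $i\in S$, then
\begin{equation}\label{eq-rec}
  (\sigma_S-1)\bQ_S=\sum_{j\in S}s_j\bQ_{S\setm\{j\}}.
\end{equation}
\end{lem}

\begin{proof}
Let $P_S(t)=\prod_{i\in S}(1-t^{-s_i})$. Then $P_S(1)=0$, $t(1-P_S(t))\to0$ as
$t\to\infty$, and
\[
  tP_S'(t)=\sum_{j\in S}s_jt^{-s_j}P_{S\setm\{j\}}(t)
  =\sum_{j\in S}s_j\bigl(P_{S\setm\{j\}}(t)-P_S(t)\bigr).
\]
Integrating by parts, we obtain
\[
  \bQ_S=\int_1^\infty tP_S'(t)\,dt
  =\sum_{j\in S}s_j\bigl(\bQ_S-\bQ_{S\setm\{j\}}\bigr).\qedhere
\]
\end{proof}

It follows that $\bQ_{\{i\}}=Q_i$, and that
$\bQ_{\{1,2\}}=(s_1Q_2+s_2Q_1)/(s_1+s_2-1)$, which is \eqref{eq-BBK}. The formula
for three functions in~\cite[Section~4]{BBK} is \eqref{eq-rec} with
$S=\{1,2,3\}$, after multiplication of both sides by $(Q_1-1)(Q_2-1)(Q_3-1)$.
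Expanding the product in \eqref{eq-bQ} gives the closed form
\[
  \bQ_S=\sum_{\varnothing\ne T\subset S}(-1)^{|T|+1}\frac{\sigma_T}{\sigma_T-1}.
\]
If all the $Q_i$ equal $Q$, then \eqref{eq-rec} shows that the constant is
multiplied by $NQ/((N-1)Q+1)$ when passing from $N-1$ to $N$ functions. This
proves \eqref{eq-equal}, which can also be written as
$\Gamma(1/Q)\Gamma(N+1)/\Gamma(N+1/Q)$.

\begin{remark}\label{rmk-iterate}
Let $\lambda(Q)=(Q-1)^2/Q$. For two functions, a direct calculation gives
\[
  \lambda(\bQ)-\lambda(Q_1)-\lambda(Q_2)
  =\frac{(\bQ-Q_1)(\bQ-Q_2)}{\bQ Q_1Q_2}\ge0.
\]
Since $\lambda(Q)\le Q-1$, repeated use of Theorem~\ref{thm-BBK}, in whatever
order, produces a constant which is at least $1+\sum_i\lambda(Q_i)$.
\end{remark}

Following~\cite{KM} and~\cite{BBK}, a function $u\colon\Om\to(-\infty,\infty]$ is
called \emph{$Q$-quasisuperharmonic} if it is not identically $\infty$ in any
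component of $\Om$, satisfies $u(x)=\operatorname*{ess\,lim\,inf}_{y\to x}u(y)$
for all $x\in\Om$, and all its truncations $\min\{u,k\}$, $k\in\R$, are
$Q$-quasisuperminimizers.

\begin{cor}
If $u_i$ is $Q_i$-quasisuperharmonic in $\Om$, $i=1,\dots,N$, then
$\min_iu_i$ is $\bQ$-quasisuperharmonic in $\Om$, and this constant is optimal.
\end{cor}

\begin{proof}
The first two conditions in the definition pass to finite minima, and the third
follows by applying Theorem~\ref{thm-upper} to the functions $\min\{u_i,k\}$. A
continuous real-valued function is $Q$-quasisuperharmonic if and only if it is a
$Q$-quasisuperminimizer, so the optimality follows from Theorem~\ref{thm-sharp}.
\end{proof}

Two standard facts about \eqref{eq-def} will be used below. First, it suffices
to verify it for (nonnegative) Lipschitz functions $\phi$ with compact support
in $\Om$, see A.~Bj\"orn~\cite[Proposition~3.2]{AB}. Secondly, it remains true
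if $\{\phi\ne0\}$ is replaced by a larger measurable subset of $\Om$, because
$\nabla\phi=0$ a.e.\ on $\{\phi=0\}$.

The test functions in the following proof are those introduced
in~\cite[Section~4]{BBK}. What is new is the way in which the resulting
inequalities are combined.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
We may increase the $Q_i$ slightly and use the continuity of $\bQ$, so assume
that all $Q_i>1$. Let $u=\min_iu_i$, let $\phi\ge0$ be Lipschitz with compact
support in $\Om$, and put $v=u+\phi$ and $A=\{\phi>0\}$. For
$S\subset\{1,\dots,N\}$, define
\[
  v_S=\min\Bigl\{v,\min_{i\in S}u_i\Bigr\}
  \quad\text{and}\quad
  e(S)=\int_A|\nabla v_S|^p\,dx<\infty.
\]
Thus $v_\varnothing=v$ and $v_{\{1,\dots,N\}}=u$.

Fix a nonempty $S$. For $j\in S$, let $D_j=\{u_j<v_{S\setm\{j\}}\}$. The sets
$D_j$ are contained in $A$. They are pairwise disjoint, since $u_j<u_i$ in $D_j$
for all $i\in S\setm\{j\}$. The function $(v_{S\setm\{j\}}-u_j)_+$ lies between
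$0$ and $\phi$, and so belongs to $W^{1,p}_0(\Om)$. Testing $u_j$ with it gives
\[
  \int_{D_j}|\nabla u_j|^p\,dx\le Q_j\int_{D_j}|\nabla v_{S\setm\{j\}}|^p\,dx.
\]
Now $v_S=u_j$ in $D_j$ and $v_S=v_{S\setm\{j\}}$ outside $D_j$, and the
corresponding gradients agree a.e.\ in these sets. As $1-1/Q_j=1/s_j$, we get
\[
  e(S)-e(S\setm\{j\})
  =\int_{D_j}\bigl(|\nabla u_j|^p-|\nabla v_{S\setm\{j\}}|^p\bigr)\,dx
  \le\frac1{s_j}\int_{D_j}|\nabla v_S|^p\,dx.
\]
Multiply by $s_j$ and sum over $j\in S$. By the disjointness of the $D_j$, the
right-hand sides add up to at most $e(S)$, and hence
\[
  (\sigma_S-1)e(S)\le\sum_{j\in S}s_je(S\setm\{j\}).
\]
Induction on $|S|$, together with Lemma~\ref{lem-rec}, shows that
$e(S)\le\bQ_Se(\varnothing)$. For $S=\{1,\dots,N\}$, this is \eqref{eq-def} with
the constant $\bQ$.
\end{proof}

\begin{remark}
Apart from the two facts above, the proof uses only the lattice property of
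Sobolev functions and the locality of gradients. It therefore applies, with
minimal $p$-weak upper gradients in place of $|\nabla\cdot|$, in complete metric
spaces with a doubling measure supporting a $p$-Poincar\'e inequality.
See~\cite{BB} for this setting.
\end{remark}

\section{Matching lower bounds on the real line}\label{sect-lower}

The two functions in the best examples of~\cite{BBK} cross each other once. Ours
will cross many times, and we first describe the idea informally for $N=2$ and
$Q_1=Q_2=Q$.

Start from a quasiminimizer $h\le x$ on $(0,1)$, with the same boundary values
as $x$, whose constant and energy both equal $K$. Split $(0,1)$ into many short
intervals. On half of them, let $u_1$ be the chord of $h$, while $u_2$ dips below
the chord and has $Q$ times its energy. On the other half, interchange the
roles. On large scales, each $u_i$ then has $\frac12(Q+1)$ times the energy of
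$h$, so we can afford $K=2Q/(Q+1)$. The minimum dips in every interval, and its
energy is about $QK=2Q^2/(Q+1)$, which is the upper bound.

To turn this into a proof, we need to control the functions on all intervals.
For a bounded interval $J$, let $\av{w}_J$ be the mean value of $w$ over $J$. For
positive $w\in\Lploc(\R)$, put
\[
  [w]=\sup_J\frac{\av{w^p}_J}{\av{w}_J^p},
\]
where the supremum is over all bounded intervals $J\subset\R$. This quantity is
invariant under affine changes of the variable. By Minkowski's inequality,
\begin{equation}\label{eq-cone}
  \biggl[\sum_{j=1}^rc_jw_j\biggr]\le\max_j\,[w_j]
  \quad\text{if the constants $c_j\ge0$ are not all zero.}
\end{equation}
The link between such reverse H\"older inequalities and one-dimensional
quasiminimizers is well known, see~\cite{GG2} and Martio--Sbordone~\cite{MS}. We
need the following half of it.

\begin{lem}\label{lem-RH}
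Let $f\in\Wploc(\R)$ be continuous, with $f'>0$ a.e.\ and $[f']\le Q$. Then
$u(t,y)=f(t)$, $(t,y)\in\R\times\R^{n-1}$, is a $Q$-quasiminimizer in every open
subset of $\R^n$.
\end{lem}

\begin{proof}
Let $\phi$ be Lipschitz with compact support, and fix $y$. Each component $J$ of
$\{t:\phi(t,y)\ne0\}$ is a bounded interval at whose end points $\phi(\cdot,y)$
vanishes. Hence, by Jensen's inequality,
\[
  \int_J(f')^p\,dt\le Q|J|\av{f'}_J^p=Q|J|\av{f'+\partial_t\phi}_J^p
  \le Q\int_J|f'+\partial_t\phi|^p\,dt.
\]
Sum over $J$ and integrate with respect to $y$.
\end{proof}

\begin{deff}
A \emph{profile} is a continuous piecewise linear function $f\colon\R\to\R$,
with positive slopes and finitely many corners in $[0,1]$, such that $f(0)=0$,
$f(x+1)=f(x)+1$ and $f(x)\le x$ for all $x$. Its \emph{energy} is
$E(f)=\int_0^1(f')^p\,dx$.
\end{deff}

Note that $E(f)\le[f']$. The identity $\id$ is a profile, and so is the minimum
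of finitely many profiles. The minimum of an empty family of profiles is
understood to be $\id$.

We shall combine profiles as follows. Let $f_1,\dots,f_r$ be profiles, and let
$a_1,\dots,a_r\ge0$ be bounded uniformly continuous functions on $\R$ whose sum
$a$ satisfies $\inf a>0$. For an integer $m\ge1$, the intervals
$C=[k/m,(k+1)/m]$, $k\in\mathbf{Z}$, are called \emph{cells}. On such a cell, put
\begin{equation}\label{eq-T}
  T_m(x)=\int_0^{k/m}a\,dt+\frac1m\sum_{j=1}^r\av{a_j}_C\,f_j(mx-k).
\end{equation}
This defines a continuous piecewise linear function on $\R$. It agrees with
$\int_0^xa\,dt$ at the end points of each cell, and does not exceed its chord
within the cell. Consequently, $T_m$ is a profile provided that the $a_j$ are
$1$-periodic and
\begin{equation}\label{eq-a}
  \int_0^1a\,dt=1\quad\text{and}\quad\int_0^xa\,dt\le x\quad\text{for }0\le x\le1.
\end{equation}

The next lemma is related to the homogenization and gluing of weights in
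Stolyarov--Zatitskiy~\cite[Section~2]{SZ}, who attribute the idea to Nazarov. As
there, short and long intervals are treated separately. We use continuous
coefficients and \eqref{eq-cone} instead of their geometric partitions.

\begin{lem}\label{lem-two-scale}
With $T_m$ as in \eqref{eq-T},
\[
  \limsup_{m\to\infty}\,[T_m']\le
  \max\Bigl\{\max_j\,[f_j'],\ [a]\max_jE(f_j)\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $L=\max_j[f_j']$ and $M=\max_jE(f_j)$. On a cell $C$, we have
$T_m'(x)=\sum_j\av{a_j}_Cf_j'(mx)$. In particular, $T_m'$ lies between two
positive constants independent of $m$. The error terms below are uniform in $J$.

Assume first that $|J|\le m^{-1/2}$. Fix $x_0\in J$ and let
$w(x)=\sum_ja_j(x_0)f_j'(mx)$, so that $[w]\le L$ by \eqref{eq-cone}. Every cell
meeting $J$ lies within distance $2m^{-1/2}$ of $x_0$. By the uniform continuity
of the $a_j$, we thus have $T_m'/w=1+o(1)$ uniformly a.e.\ on $J$. Hence
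$\av{(T_m')^p}_J\le(L+o(1))\av{T_m'}_J^p$.

Assume next that $|J|>m^{-1/2}$. On each cell $C$, we have
$\av{T_m'}_C=\av{a}_C$ and, by the inequalities of Minkowski and Jensen,
\[
  \av{(T_m')^p}_C\le M\av{a}_C^p\le M\av{a^p}_C.
\]
If $J'$ is the union of the cells contained in $J$, it follows that
\[
  \av{(T_m')^p}_{J'}\le M\av{a^p}_{J'}\le M[a]\av{a}_{J'}^p
  =M[a]\av{T_m'}_{J'}^p.
\]
Since $|J\setm J'|\le2/m\le2m^{-1/2}|J|$, the two-sided bounds on $T_m'$ give
$\av{(T_m')^p}_J\le(M[a]+o(1))\av{T_m'}_J^p$.
\end{proof}

The role of $h'$ in the outline above will be played by the following function.
It is a continuous version of the derivative of the extremal one-corner function
studied by Judin~\cite{J} and Uppman~\cite{U}, see also~\cite[Section~5]{BBK}.

\begin{lem}\label{lem-a}
For $K>1$ and $\de>0$, there is a positive continuous $1$-periodic function $a$
satisfying \eqref{eq-a}, $[a]\le K$ and $\int_0^1a^p\,dx>K-\de$.
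\end{lem}

\begin{proof}
The convex function $t^p-K(1+p(t-1))$, $t\ge0$, is positive at $0$ and for large
$t$, and negative at $1$. It therefore has zeros $0<\alpha<1<\beta$ and is
nonpositive between them. If $\alpha\le a\le\beta$, then for every interval $J$,
\[
  \av{a^p}_J\le K(1+p(\av{a}_J-1))\le K\av{a}_J^p,
\]
that is, $[a]\le K$. Choose $x_0\in(0,1)$ with $\alpha x_0+\beta(1-x_0)=1$. Then
$\alpha^px_0+\beta^p(1-x_0)=K$. Let $\tau\colon[0,1]\to[0,1]$ be continuous with
$\tau(0)=\tau(1)=0$, and let $a$ be the periodic extension of
\[
  a(x)=\begin{cases}
    1-(1-\alpha)\tau(x/x_0), & 0\le x\le x_0,\\
    1+(\beta-1)\tau((x-x_0)/(1-x_0)), & x_0\le x\le1.
  \end{cases}
\]
Then $\int_0^1a\,dx=1$, with $a\le1$ on $[0,x_0]$ and $a\ge1$ on $[x_0,1]$, so
\eqref{eq-a} holds. Finally, $\int_0^1a^p\,dx>K-\de$ if $\tau=1$ outside a
sufficiently small set.
\end{proof}

We now come to the main construction.

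\begin{prop}\label{prop-main}
Let $S$ be finite, $Q_i>1$ for $i\in S$, and $\eps>0$. Then there are profiles
$f_i$, $i\in S$, such that
\[
  [f_i']\le Q_i+\eps\quad\text{for }i\in S
  \quad\text{and}\quad
  E\Bigl(\min_{i\in S}f_i\Bigr)\ge\bQ_S-\eps.
\]
\end{prop}

\begin{proof}
We use induction on $|S|$, the case $S=\varnothing$ being trivial. For nonempty
$S$, let
\[
  K=\frac{\sigma_S}{\sigma_S-1}
  \quad\text{and}\quad
  \theta_j=\frac{s_j}{\sigma_S},\quad j\in S.
\]
Then $\sum_j\theta_j=1$. From $s_i(Q_i-1)=Q_i$ and Lemma~\ref{lem-rec}, we get
\begin{equation}\label{eq-balance}
  \theta_i+(1-\theta_i)Q_i=\frac{Q_i}{K}
  \quad\text{and}\quad
  K\sum_{j\in S}\theta_j\bQ_{S\setm\{j\}}=\bQ_S.
\end{equation}
Let $0<\de<\frac12\min_j\theta_j$. For each $j\in S$, the induction hypothesis
provides profiles $f_{i,j}$, $i\in S\setm\{j\}$, with $[f_{i,j}']\le Q_i+\de$,
whose minimum has energy at least $\bQ_{S\setm\{j\}}-\de$. Put $f_{j,j}=\id$. As
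every profile is at most $\id$,
\begin{equation}\label{eq-ind}
  E\Bigl(\min_{i\in S}f_{i,j}\Bigr)\ge\bQ_{S\setm\{j\}}-\de.
\end{equation}

\emph{Step 1. Mixing the families in the proportions $\theta_j$.}
Split $[0,1)$ into intervals of lengths $\theta_j$, extend their characteristic
functions periodically, and convolve them with $\de^{-1}\chi_{[-\de/2,\de/2]}$.
This gives continuous $1$-periodic functions $\eta_j\ge0$ such that
$\sum_j\eta_j=1$, $\int_0^1\eta_j\,dx=\theta_j$, and $\eta_j=1$ on a subinterval
of $[0,1]$ of length $\theta_j-\de$.

For $i\in S$, let $g_i$ be the profile \eqref{eq-T} formed from the coefficients
$(\eta_j)_{j\in S}$ and the profiles $(f_{i,j})_{j\in S}$. We use the same
$m\ge2/\de$ for all $i$. Since the coefficients add up to $1$ and
$E(f_{i,j})\le[f_{i,j}']$, Lemma~\ref{lem-two-scale} allows us to choose $m$ so
that
\begin{equation}\label{eq-g1}
  [g_i']\le Q_i+2\de,\quad i\in S.
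\end{equation}
By convexity, $\av{(g_i')^p}_C\le\sum_j\av{\eta_j}_CE(f_{i,j})$ for each cell
$C$. Summing over the cells in $[0,1]$ and using \eqref{eq-balance}, we obtain
\begin{equation}\label{eq-g2}
  E(g_i)\le\sum_{j\in S}\theta_jE(f_{i,j})
  \le\theta_i+(1-\theta_i)(Q_i+\de)\le\frac{Q_i}{K}+\de.
\end{equation}
On a cell where $\eta_j\equiv1$, we have $g_i(x)=f_{i,j}(mx)/m$ for all $i\in S$.
The cells of this kind in $[0,1]$ have total length at least $\theta_j-2\de$.
Hence, by \eqref{eq-ind}, the profile $g=\min_ig_i$ satisfies
\begin{equation}\label{eq-g3}
  E(g)\ge\sum_{j\in S}(\theta_j-2\de)\bigl(\bQ_{S\setm\{j\}}-\de\bigr).
\end{equation}

\emph{Step 2. Gaining the factor $K$.}
Let $a$ be as in Lemma~\ref{lem-a}. For $i\in S$, let $f_i$ be the profile
\eqref{eq-T} formed from the single coefficient $a$ and the single profile
$g_i$, with a new large $m$, again the same for all $i$. By
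Lemma~\ref{lem-two-scale}, \eqref{eq-g1} and \eqref{eq-g2}, we have for large $m$,
\[
  [f_i']\le\max\{Q_i+2\de,\ Q_i+K\de\}+\de.
\]
On each cell, $f_i(x)$ is an increasing affine function of $g_i(mx-k)$, and this
affine function does not depend on $i$. So $\min_if_i$ is given by \eqref{eq-T}
with the profile $g$, and
\[
  E\Bigl(\min_{i\in S}f_i\Bigr)=\frac{E(g)}{m}\sum_{C\subset[0,1]}\av{a}_C^p
  \to E(g)\int_0^1a^p\,dx,\quad\text{as }m\to\infty.
\]
For large $m$, it thus follows from \eqref{eq-g3} that
\[
  E\Bigl(\min_{i\in S}f_i\Bigr)
  \ge(K-\de)\sum_{j\in S}(\theta_j-2\de)\bigl(\bQ_{S\setm\{j\}}-\de\bigr).
\]
By \eqref{eq-balance}, the right-hand side tends to $\bQ_S$ as $\de\to0$.
Choosing $\de$ small enough completes the induction.
\end{proof}

\begin{cor}\label{cor-block}
Let $S$ be finite and nonempty, $Q_i\ge1$ for $i\in S$, and $\eps>0$. Then there
are continuous piecewise linear functions $g_i\le\id$ on $\R$, $i\in S$, with
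positive slopes and finitely many corners, and a compact interval
$C\subset[0,1]$, such that
\begin{enumerate}
\item[\rm(a)] $g_i=\id$ outside $(0,1)$ and at the end points of $C$,
\item[\rm(b)] $[g_i']\le Q_i$,
\item[\rm(c)] $\av{(g')^p}_C\ge\bQ_S-\eps$, where $g=\min_ig_i$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop-main} to the indices with $Q_i>1$, using constants
slightly smaller than $Q_i$. By the continuity of $\bQ_S$, we obtain profiles
$f_i$ with $[f_i']<Q_i$ and $E(\min_if_i)\ge\bQ_S-\eps$. Let
$\eta\colon\R\to[0,1]$ be continuous, with $\eta=0$ outside $(0,1)$ and $\eta=1$
on $[\frac13,\frac23]$. Let $g_i$ be the function \eqref{eq-T} formed from the
coefficients $(\eta,1-\eta)$ and the profiles $(f_i,\id)$. If $Q_i=1$, put
$g_i=\id$ instead.

For large $m$, Lemma~\ref{lem-two-scale} gives (b). Let $C$ be any cell contained
in $[\frac13,\frac23]$. Then (a) holds, and so does (c), since
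$g(x)=\min_if_i(mx)/m$ on $C$.
\end{proof}

Already this shows that $\bQ$ is optimal on $\R$: the $g_i$ are
$Q_i$-quasiminimizers by Lemma~\ref{lem-RH}, and the test function
$(\id-g)\chi_C$ shows that the constant of $g$ is at least $\bQ_S-\eps$.

\section{Optimality in every open set}\label{sect-sharp}

To remove $\eps$, we place a sequence of the examples from
Corollary~\ref{cor-block} on intervals shrinking to a point. This also takes
care of higher dimensions, since a cutoff in the remaining variables costs
little on a thin slab. Adding dummy variables to the earlier examples was
studied in~\cite[Section~4]{BBM}.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let the index set be $I=\{1,\dots,N\}$ or $I=\{1,2,\dots\}$, and put
$I_k=\{i\in I:i\le k\}$. By monotone convergence, $\bQ_{I_k}\to\bQ$ as
$k\to\infty$. For $k\ge1$, let $g_{i,k}$, $i\in I_k$, and $C_k$ be given by
Corollary~\ref{cor-block} with $S=I_k$ and $\eps=1/k$. For $i\in I\setm I_k$, put
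$g_{i,k}=\id$.

For each $i$ with $Q_i>1$, choose $0<\de_i<1$ such that
$1+\de_i\le Q_i(1-\de_i)^p$. Then choose $0<\ell_k\le2^{-k-1}$ so that
\begin{equation}\label{eq-ell}
  (1+Q_i)\ell_k\le2^{-k-3}\de_i\quad\text{for all }i\in I_k\text{ with }Q_i>1.
\end{equation}
The intervals $J_k=[2^{-k},2^{-k}+\ell_k]$ are pairwise disjoint, and the gap
between $J_{k+1}$ and $J_k$ has length at least $2^{-k-2}$. Define
\[
  f_i(x)=\begin{cases}
    2^{-k}+\ell_k\,g_{i,k}((x-2^{-k})/\ell_k), & x\in J_k,\ k=1,2,\dots,\\
    x, & \text{otherwise},
  \end{cases}
\]
and $f=\inf_if_i$. On $J_k$, the function $f$ is a rescaled copy of
$\min_{i\in I_k}g_{i,k}$. For $i\in I_k$, we have
$\int_{J_k}(f_i')^p\,dx\le Q_i\ell_k\le2^{-k-1}$, and hence
$\int_{J_k}(f')^p\,dx\le k2^{-k-1}$. Since also $f_i-\id$ and $f-\id$ vanish at
the end points of each $J_k$ and are bounded by $\ell_k$ in it, all $f_i$ and $f$
are continuous and belong to $\Wploc(\R)$.

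We claim that $[f_i']\le Q_i$. If $Q_i=1$, then $f_i=\id$, so assume that
$Q_i>1$. On an interval $J$ meeting at most one $J_k$, the function $f_i'$ agrees
with a rescaled copy of some $g_{i,k}'$, and the required inequality follows from
Corollary~\ref{cor-block}(b). Suppose that $J$ meets at least two of the $J_k$,
and let $k$ be the smallest index for which it does. Then $|J|\ge2^{-k-2}$. By
\eqref{eq-ell}, and since $f_i'=1$ on $J_l$ if $i\notin I_l$,
\[
  \int_J|f_i'-1|\,dx\le\int_J|(f_i')^p-1|\,dx
  \le\sum_{l\ge k}2^{-l-3}\de_i\le\de_i|J|.
\]
Thus $\av{(f_i')^p}_J\le1+\de_i\le Q_i(1-\de_i)^p\le Q_i\av{f_i'}_J^p$, which
proves the claim.

After a translation, we may assume that $0\in\Om$. By Lemma~\ref{lem-RH}, the
functions $u_i(t,y)=f_i(t)$ are $Q_i$-quasiminimizers in $\Om$. Their infimum is
$u(t,y)=f(t)$. Assume that $u$ is a $Q$-quasisuperminimizer in $\Om$. We have to
show that $Q\ge\bQ$.

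Let $C_k'=2^{-k}+\ell_kC_k\subset J_k$ and $e_k=\av{(f')^p}_{C_k'}^{1/p}$, so
that $e_k^p\ge\bQ_{I_k}-1/k$. The function $\psi_k=(\id-f)\chi_{C_k'}$ is
Lipschitz and satisfies $0\le\psi_k\le\ell_k$. If $n=1$, then testing with
$\psi_k$ gives $e_k^p\le Q$ for large $k$, and so $\bQ\le Q$.

If $n\ge2$, choose a ball $B\subset\R^{n-1}$ such that
$J_k\times\overline B\subset\Om$ for all large $k$. Let $\zeta\in C_0^\infty(B)$
with $0\le\zeta\le1$ be such that
\[
  \gamma:=\biggl(\frac1{|B|}\int_B(1-\zeta)^p\,dy\biggr)^{1/p}<Q^{-1/p},
\]
and test with $\phi(t,y)=\psi_k(t)\zeta(y)$. In $C_k'\times B$, we have
$\partial_t(u+\phi)=(1-\zeta)f'+\zeta$, and hence
\[
  |\nabla(u+\phi)|\le(1-\zeta)f'+1+\ell_k\|\nabla\zeta\|_\infty.
\]
Using \eqref{eq-def} on $C_k'\times B$ and Minkowski's inequality, we get
$e_k\le Q^{1/p}(\gamma e_k+1+\ell_k\|\nabla\zeta\|_\infty)$. Moving the term with
$\gamma$ to the left and letting $k\to\infty$ yields
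\[
  (1-\gamma Q^{1/p})\,\bQ^{1/p}\le Q^{1/p}.
\]
As $\gamma$ can be taken arbitrarily small, $\bQ\le Q$.
\end{proof}

\begin{remark}
The one-dimensional examples in~\cite[Section~3]{BBK} are convex, that is,
subminimizers. Ours are not, and we make no claim about the optimal constant
within that smaller class.
\end{remark}

\section{The upper bound for infinitely many functions}\label{sect-infinite}

\begin{proof}[Proof of Theorem~\ref{thm-infinite}]
Since $s_i=1+1/(Q_i-1)$, condition \eqref{eq-series} says that
$\sum_it_0^{-s_i}<\infty$ for some $t_0>1$. If it fails, then the product in
\eqref{eq-bQ} vanishes for all $t>1$, and $\bQ=\infty$. If it holds, then
$s_i\to\infty$, so there is a finite $s>1$ with $s\le s_i$ for all $i$. For
$t\ge t_0$, the integrand in \eqref{eq-bQ} is then at most
\[
  \sum_it^{-s_i}\le\Bigl(\frac{t}{t_0}\Bigr)^{-s}\sum_it_0^{-s_i},
\]
and so $\bQ<\infty$.

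Assume now that $\bQ<\infty$ and $u\in\Lploc(\Om)$. By Theorem~\ref{thm-upper},
each $U_N=\min\{u_1,\dots,u_N\}$ is a $\bQ$-quasisuperminimizer. Moreover,
$u\le U_N\le u_1$ and $U_N\to u$ in $\Lploc(\Om)$.

We first bound the gradients by the usual hole-filling argument. Consider
concentric balls $B_r$ with $\overline{B_{2\rho}}\subset\Om$, and let
$Z(r)=\int_{B_r}|\nabla U_N|^p\,dx$. For $\rho\le r<R\le2\rho$, take a
$1/(R-r)$-Lipschitz function $0\le\eta\le1$ with $\eta=1$ in $B_r$ and $\eta=0$
outside $B_R$. For $\phi=\eta(u_1-U_N)\ge0$, we have
\[
  |\nabla(U_N+\phi)|\le(1-\eta)|\nabla U_N|+|\nabla u_1|+\frac{u_1-u}{R-r}.
\]
Hence \eqref{eq-def} gives $Z(r)\le b(Z(R)-Z(r))+L(R-r)^{-p}$, where $b=3^p\bQ$
and $L$ is independent of $N$, $r$ and $R$. With $\theta=b/(b+1)$, it follows
that $Z(r)\le\theta Z(R)+L(R-r)^{-p}$. Choose $\kappa>0$ with
$\theta<\kappa^p<1$, and iterate along the radii $(2-\kappa^k)\rho$,
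$k=0,1,\dots$. Since $Z(2\rho)<\infty$, this yields
\[
  Z(\rho)\le\frac{L}{(1-\kappa)^p\rho^p}
  \sum_{k=0}^\infty\Bigl(\frac{\theta}{\kappa^p}\Bigr)^k.
\]
Thus the sequence $U_N$ is bounded in $\Wploc(\Om)$, and $u\in\Wploc(\Om)$.

Finally, let $\phi\ge0$ be Lipschitz with compact support in $\Om$. Put
$v=u+\phi$, $A=\{\phi>0\}$, $A_N=\{U_N<v\}\subset A$ and $z_N=\min\{U_N,v\}$.
Testing $U_N$ with $(v-U_N)_+\le\phi$ shows that
\[
  \int_A|\nabla z_N|^p\,dx
  =\int_{A_N}|\nabla U_N|^p\,dx+\int_{A\setm A_N}|\nabla v|^p\,dx
  \le\bQ\int_A|\nabla v|^p\,dx.
\]
The functions $z_N$ are bounded in $\Wploc(\Om)$ and converge to $u$ in
$\Lploc(\Om)$. So $\nabla z_N\to\nabla u$ weakly in $L^p(A)$, and the weak lower
semicontinuity of the norm gives
$\int_A|\nabla u|^p\,dx\le\bQ\int_A|\nabla v|^p\,dx$.
\end{proof}

\end{document}
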